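\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strong solutions of stationary second order mean field games with density constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary second order Mean Field Game system with the constraint $m\le1$ and the Hamiltonian $|\xi|^{q'}/q'$ on a bounded domain of $\R^d$. For every $q>1$ and $d\ge2$ we obtain a solution whose density is bounded away from zero, whose value function belongs to $W^{2,s}$ for some $s>1$, and whose pressure is an $L^s$ function vanishing on $\{m<1\}$. For non-decreasing couplings it is the only weak solution. If $q\ge2$ or $d\le3$, the value function is Lipschitz and the density is H\"older continuous. In the remaining cases this holds outside a closed set of dimension at most $d-q-2$.
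\end{abstract}

\section{Introduction}

Mean Field Games (MFG), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria of games with a continuum of identical players. A stationary equilibrium consists of a value function $u$, a density $m$ and an ergodic constant $\lambda$. They solve a Hamilton--Jacobi equation coupled with a Fokker--Planck equation. Santambrogio \cite{San} proposed to model hard congestion by imposing $m\le1$. This constraint creates a further unknown, the pressure $p$, whose regularity is a central issue. For first order evolutive problems it is studied in \cite{CMS,LS}.

Let $\Om\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary, outward normal $n$, and $|\Om|>1$. Let $f:\Om\times[0,1]\to\R$ be a bounded Carath\'eodory function, let $q>1$ and $q'=q/(q-1)$. We consider
\begin{equation}\label{MFG}\tag{$MFG_q$}
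\left\{\begin{array}{ll}
-\Delta u+\frac1{q'}|\nabla u|^{q'}-p-\lambda=f(x,m)&\text{in }\Om,\\[3pt]
-\Delta m-\diver(m|\nabla u|^{q'-2}\nabla u)=0&\text{in }\Om,\\[3pt]
\nabla u\cdot n=(\nabla m+m|\nabla u|^{q'-2}\nabla u)\cdot n=0&\text{on }\partial\Om,\\[3pt]
\int_\Om m=1,\quad 0\le m\le1,\quad p\ge0,\quad p(1-m)=0.
\end{array}\right.
\end{equation}

For non-decreasing $f$, M\'esz\'aros and Silva \cite{MS15} found weak solutions in which $p$ is a measure and the first equation contains a second measure $\mu$, the multiplier of $m\ge0$. If $q>d$, these measures are supported in $\{m=1\}$ and $\{m=0\}$. If $q\le d$, they are only known to satisfy an integral inequality. In \cite{MS18} the same authors proved that $m>0$, and so $\mu=0$, when $q>d$. That paper allows more general Hamiltonians, couplings and thresholds, and its pressure is still a measure. To our knowledge these are the best available results, apart from the case $q=2$, which the Hopf--Cole transform reduces to an obstacle problem. The maximal regularity theory used for unconstrained games (see \cite{CG,Kong}) needs a right-hand side in $L^{d/q}$ or better, which is not available a priori for $p$.

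We remove the restriction $q>d$ and show that the pressure is a function.

\begin{theorem}\label{main}
Let $q>1$ and $d\ge2$. There exist $s>1$ and a solution
\[
(u,m,p,\lambda)\in W^{2,s}(\Om)\times H^1(\Om)\times L^s(\Om)\times\R
\]
of \eqref{MFG} with $\essinf m>0$. The Fokker--Planck equation and its boundary condition hold weakly, and the other relations hold a.e. Moreover:

{\rm(i)} If $q\ge2$ or $d\le3$, then $u\in W^{1,\infty}(\Om)$ and $m\in W^{1,t}(\Om)$ for all $t<\infty$.

{\rm(ii)} If $q<2$, then $u\in C^{0,2-q}(\overline\Om)$, and $|\nabla u|^{q'-1}$ and $\nabla m$ belong to $L^t(\Om)$ for all $t<q+2$. The conclusion of {\rm(i)} holds locally in $\overline\Om\setminus\Sigma$, where $\Sigma$ is a compact set whose $r$-neighbourhood has volume at most $Cr^{q+2}$.

{\rm(iii)} If $f(x,\cdot)$ is non-decreasing, then every weak solution, in the sense of Section \ref{prelim}, coincides with this one up to adding a constant to $u$. This applies to the solutions of \cite{MS15}, for which therefore $\mu=0$.
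\end{theorem}

We do not know whether $\Sigma$ can be non-empty when $q<2$ and $d\ge4$. The exponent $s$ given by the proof is close to $1$.

The following formal observation guides the proof. On $\{m=1\}$ the Fokker--Planck equation says that $u$ is $q'$-harmonic, while on $\{m<1\}$ there is no pressure. With $e=\nabla u/|\nabla u|$, this gives
\[
\Delta u+(q'-2)\mathbf 1_{\{m=1\}}D^2u\,e\cdot e=\mathbf 1_{\{m<1\}}\Big(\tfrac1{q'}|\nabla u|^{q'}-\lambda-f\Big).
\]
This equation is uniformly elliptic, does not contain $p$, and its second order coefficients jump only in the direction of the gradient. We derive viscosity inequalities expressing it and apply the method of Ishii and Lions \cite{IL}; see \cite{ALPR} for related estimates for normalized $p(x)$-Laplacians. The argument then splits according to the value of $q$.

\smallskip
{\it Case 1: $q\ge2$.} The Hamiltonian grows at most quadratically, and we obtain a global Lipschitz bound through an approximation.

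\smallskip
{\it Case 2: $1<q<2$.} We obtain a scale invariant H\"older bound, and a Lipschitz bound wherever the scaled oscillation is small. These imply that $m$ is positive. The monotonicity computation of \cite{LL}, applied to the solution and its translates, then bounds the singular set.

\smallskip
Section \ref{prelim} fixes the notion of weak solution, and Section \ref{opt} constructs one. Section \ref{visc} contains the viscosity inequalities and the local gradient bound. Sections \ref{sub} and \ref{super} treat the two cases, and Section \ref{end} completes the proof. The Appendix lists the classical results (A1)--(A5) that we use and proves the $W^{2,s}$ estimate.

\section{Notations and preliminary results}\label{prelim}

Set $\g=q'$ and $\alpha=2-q$. We write $B_r=B_r(0)$, and $\cM^\pm$ for Pucci's operators with suitable ellipticity constants depending on $d$ and $q$. Let
\[
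H(\xi)=\tfrac1\g|\xi|^\g+\tfrac\e\theta|\xi|^\theta,\qquad A=\nabla H,\qquad
\cB(\xi,\xi')=H(\xi)-H(\xi')-A(\xi')\cdot(\xi-\xi').
\]
Note that $\cB(\xi,\xi')>0$ for $\xi\ne\xi'$. System \eqref{MFG} corresponds to $\e=0$, $\theta=\g$. We call $H$ {\it admissible} if either $\g>2$, $\e=0$, $\theta=\g$, or $\g\le2$, $\e>0$, $\theta=d+1$. In both situations $\theta>2$.

Given $V\in L^\infty$ and $u\in W^{1,\theta}$, define
\[
\langle\nu,\phi\rangle=\int\nabla u\cdot\nabla\phi+(H(\nabla u)-V)\phi,\qquad\phi\in W^{1,\theta'}\cap L^\infty .
\]
A pair $(u,m)\in W^{1,\theta}\times W^{1,\theta'}$ with $0\le m\le1$ is a {\it weak solution with potential $V$} if
\begin{align}
\int(\nabla m+mA(\nabla u))\cdot\nabla\psi&=0&&\text{for all }\psi\in W^{1,\theta},\label{FP}\\
\langle\nu,\phi-m\rangle&\le0&&\text{for all }\phi\in W^{1,\theta'},\ 0\le\phi\le1.\label{VI}
\end{align}
It is a {\it weak solution of \eqref{MFG}} if moreover $\e=0$, $\theta=\g$, $\int_\Om m=1$ and $V=\lambda+f(\cdot,m)$ for some $\lambda\in\R$. Taking $\phi=1$ and $\psi=u$, and using $A(\xi)\cdot\xi\ge H(\xi)$, every weak solution satisfies
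\begin{equation}\label{energy}
\int H(\nabla u)\le\int(1-m)V.
\end{equation}
If $\essinf m>0$, the choice $\phi=m-\zeta$ with $\zeta\ge0$ small shows that $\nu$ is a non-negative measure.

\begin{remark}\label{old}
The solutions in \cite[Corollary 4.2 and Theorem 5.2]{MS15} satisfy \eqref{FP}, $\nu=p-\mu$ with non-negative measures $p,\mu$, and $p(\overline\Om)\le\langle\nu,m\rangle$. Since $\langle\nu,\phi\rangle\le p(\overline\Om)$ for $0\le\phi\le1$, they are weak solutions in the above sense.
\end{remark}

To treat boundary and interior points together, let $X$ be the closed manifold obtained by gluing two copies of $\overline\Om$ along $\partial\Om$. In boundary normal coordinates its metric has the form $g'(x',|x_d|)+dx_d^2$, so it is Lipschitz. Weak solutions in $\Om$ correspond to even weak solutions on $X$. Gradients, Laplacians, scalar products and integrals refer to the metric $g$, while $D$ denotes coordinate derivatives.

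Given $x\in X$ and a small $r>0$, take coordinates centred at $x$ with $g(0)=I$. The {\it chart of radius $r$} is $B_1$ with the rescaled objects
\[
r^{-\alpha}u(r\,\cdot),\qquad m(r\,\cdot),\qquad r^qV(r\,\cdot),\qquad g(r\,\cdot),\qquad r^{q-(q-1)\theta}\e ,
\]
for which we keep the same letters. They satisfy \eqref{FP}--\eqref{VI} for $\psi$ and $\phi-m$ compactly supported in $B_1$. The {\it size} of the chart is
\[
\delta=\|g-I\|_{W^{1,\infty}(B_1)}+\|V\|_{L^\infty(B_1)}\le Cr .
\]
Rescaling again to a ball contained in $B_1$ does not increase $\delta$. Geodesic and coordinate balls of radius $r$ agree up to a factor $1+O(r)$, and we do not distinguish them.

\begin{lemma}\label{basic}
Let $(u,m)$ be a weak solution in a chart. Let $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$, let $h\in C^2$ and $w=u-h$. Then
\[
\langle\nu,\zeta\rangle\le\int m\Big\{\zeta\,[H(\nabla h)-\Delta h-V]-wA(\nabla u)\cdot\nabla\zeta+2\nabla w\cdot\nabla\zeta+w\Delta\zeta\Big\}.
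\]
\end{lemma}

\begin{proof}
The choice $\phi=m+\zeta(1-m)$ gives
\[
\langle\nu,\zeta\rangle\le\langle\nu,\zeta m\rangle=\int\nabla w\cdot\nabla(\zeta m)+\zeta m\,[H(\nabla u)-\Delta h-V].
\]
Integrating by parts and using \eqref{FP} with $\psi=\zeta w$,
\[
\int\nabla w\cdot\nabla(\zeta m)=\int m\big\{-A(\nabla u)\cdot\nabla(\zeta w)+2\nabla w\cdot\nabla\zeta+w\Delta\zeta\big\}.
\]
Finally, $H(\nabla u)-A(\nabla u)\cdot\nabla w\le H(\nabla h)$ by convexity.
\end{proof}

\section{The optimization problem}\label{opt}

In this section and the next one $H$ is admissible. The construction below is the variational approach of \cite{MS15,MS18} in saddle point form.

\begin{theorem}\label{exist}
There is a weak solution $(u,m)$ in $\Om$ with $\int_\Om m=1$ and potential $V=\lambda+f(\cdot,m)$, where $|\lambda|\le\|f\|_\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal C=\{\phi\in W^{1,\theta'}(\Om):0\le\phi\le1,\ \int\phi=1\}$, let $F(x,\tau)=\int_0^\tau f(x,\cdot)$, and set
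\[
L(\phi,v)=-\int\big(\nabla\phi\cdot\nabla v+\phi H(\nabla v)\big),\qquad I(\phi)=\sup_vL(\phi,v),
\]
where $v\in W^{1,\theta}(\Om)$ has zero mean. The functional $I$ is convex and lower semicontinuous, and $I(1/|\Om|)=0$. Restricting to $\|\nabla v\|_\theta\le1$ and using (A1) gives $\|\nabla\phi\|_{\theta'}\le C(1+I(\phi))$. Hence $I+\int F(x,\cdot)$ has a minimizer $m$ on $\mathcal C$. Put $V_0=f(\cdot,m)$. Differentiating along segments and using the convexity of $I$, we see that $m$ also minimizes $I(\phi)+\int V_0\phi$.

The function $L(\phi,v)+\int V_0\phi$ is affine in $\phi$, concave in $v$, and separately continuous. For $\phi=1/|\Om|$ it tends to $-\infty$ as $\|v\|\to\infty$. By the minimax theorem \cite[Chapter VI, Proposition 2.3]{ET}, its $\inf\sup$ equals its $\max\inf$. If $u$ attains this maximum, then $(m,u)$ is a saddle point, and maximality in $v$ is \eqref{FP}.

The infimum of $L(\phi,u)+\int V_0\phi$ over $0\le\phi\le1$, $\int\phi=\tau$, is a convex function of $\tau\in[0,|\Om|]$. It is finite at the interior point $\tau=1$, so it has a subgradient $-\lambda$ there. This is \eqref{VI}. Finally, $\phi=0$ and $\psi=u$ give $\int mV\le0$, and \eqref{energy} gives $\int(1-m)V\ge0$. Thus $|\lambda|\le\|f\|_\infty$.
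\end{proof}

For $\g\le2$ weak solutions are continuous because $\theta>d$. For $\g>2$ continuity comes from the next estimate.

\begin{proposition}\label{morrey}
Let $\g>2$ and let $(u,m)$ be a weak solution on $X$. Then
\begin{equation}\label{Mor}
\fint_{B_r(x)}\big(|\nabla u|^\g+|\nabla m|^q\big)\le Cr^{-q}\qquad\text{for }x\in X,\ r\le1 .
\end{equation}
In particular $u\in C^{0,\alpha}(X)$.
\end{proposition}

\begin{proof}
In a chart let $E(r)=r^q\fint_{B_r}|\nabla u|^\g$. Choose $\tau<1/2$ with $C_*\tau^q\le1/4$, where $C_*$ is as in (A2). We claim that $E(\tau)\le E(1)/2$ whenever $\delta$ is small enough and $E(1)$ is large enough.

Otherwise there are counterexamples $(u_k,m_k)$ with $\delta_k\to0$ and $t_k^\g:=E_k(1)\to\infty$. Subtract the mean from $u_k$. Along a subsequence, $v_k=u_k/t_k\rightharpoonup v$ in $W^{1,\g}(B_1)$ and $m_k\rightharpoonup\bar m$ weakly-$*$ in $L^\infty$. Apply Lemma \ref{basic} with $h=t_k\chi$, $\chi$ smooth, and divide by $t_k^\g$. The terms of degree at most one in $t_k$ disappear, so
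\[
\limsup_k\int\zeta H(\nabla v_k)\le\int\zeta\bar mH(\nabla\chi)+C_\zeta\|v-\chi\|_{L^\g}.
\]
Let $\chi\to v$ in $W^{1,\g}$. Since $\bar m\le1$, lower semicontinuity shows that $\bar m=1$ a.e. on $\{\nabla v\ne0\}$, and that $\nabla v_k\to\nabla v$ in $L^\g_{\rm loc}$. By \eqref{FP}, for smooth compactly supported $\psi$,
\[
\int m_kA(\nabla v_k)\cdot\nabla\psi=t_k^{1-\g}\int m_k\Delta\psi\to0 .
\]
Hence $v$ is $\g$-harmonic, and $\lim E_k(\tau)/E_k(1)\le C_*\tau^q\le1/4$. This contradiction proves the claim.

Since always $E(\tau r)\le C\tau^{q-d}E(r)$, rescaling gives $E(\tau r)\le\max\{E(r)/2,C\}$ for small $r$. Iteration proves the bound for $\nabla u$. The bound for $\nabla m$ follows from (A1), because $|mA(\nabla u)|^q\le|\nabla u|^\g$. As $q/\g=1-\alpha$, Morrey's lemma gives $u\in C^{0,\alpha}$.
\end{proof}

\section{Optimality conditions in the viscosity sense}\label{visc}

\begin{proposition}\label{viscosity}
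The function $u$ in Theorem \ref{exist} can be chosen so that the following holds in every chart of size $\delta\le1/2$, for every $h\in C^2$.

{\rm(i)} If $h$ touches $u$ from above at $x$, there are $\beta\in[\min\{\g-2,0\},\theta-2]$ and a $g(x)$-unit vector $e$, equal to $\nabla h/|\nabla h|$ if $\nabla h(x)\ne0$, such that at $x$
\[
(g^{ij}+\beta e^ie^j)D_{ij}h\ge-C\delta(1+|Dh|).
\]

{\rm(ii)} If $h$ touches $u$ from below at $x$, then at $x$
\[
g^{ij}D_{ij}h\le H(\nabla h)+C\delta(1+|Dh|).
\]
Here $C$ depends only on $d$ and $q$.
\end{proposition}

\begin{proof}
We may assume that the contact is strict.

{\it Step 1: every weak solution satisfies {\rm(i)}.} Suppose that the inequality fails for all allowed $\beta$ and $e$. Then, near $x$,
\begin{equation}\label{barrier}
-\Delta h+H(\nabla h)\ge V,\qquad\diver A(\nabla h)\le0 .
\end{equation}
The first inequality comes from $\beta=0$. For the second, write $A(\xi)=a(|\xi|)\xi$, so that $\tau a'(\tau)/a(\tau)\in[\g-2,\theta-2]$. The divergence of $a(\sqrt{|\nabla h|^2+\sigma})\nabla h$ is a positive multiple of $\Delta h+\beta\nabla^2h(e,e)$, with $\beta$ in the allowed interval and $e$ the direction of $\nabla h$. It is therefore non-positive near $x$, and we let $\sigma\to0$.

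For small $\kappa>0$, the function $w=(u-h+\kappa)_+$ is non-zero and supported where \eqref{barrier} holds. Put $T=\min\{w/\sigma,1\}$. Use $\phi=m+(1-m)T$ in \eqref{VI}, which is allowed since $\theta>\theta'$. Subtract the first inequality in \eqref{barrier} tested with $(1-m)T$. Dropping $(1-m)\nabla w\cdot\nabla T\ge0$ and letting $\sigma\to0$, we get
\[
-\int\nabla w\cdot\nabla m+\int_{\{w>0\}}(1-m)\big(H(\nabla u)-H(\nabla h)\big)\le0 .
\]
By \eqref{FP} and convexity, the first term is at least $\int_{\{w>0\}}m(H(\nabla u)-H(\nabla h))$. Therefore $\int_{\{w>0\}}(H(\nabla u)-H(\nabla h))\le0$. Since $\int A(\nabla h)\cdot\nabla w\ge0$, it follows that $\int_{\{w>0\}}\cB(\nabla u,\nabla h)\le0$. Thus $w=0$, a contradiction.

{\it Step 2: choice of $u$.} Fix $m$ and $V$. Let $\mathcal U$ be the set of $v$ with $\int_Xmv=0$ such that $(v,m)$ is a weak solution on $X$. By \eqref{FP} and strict convexity, all such $v$ have the same gradient on $\{m>0\}$. On $\{m=0\}$ we have $\phi-m\ge0$, so the integrand of \eqref{VI} is convex in $\nabla v$ there. Hence $\mathcal U$ is convex and closed, and it is bounded by \eqref{energy}. Choose $u\in\mathcal U$ maximizing $\int_Xu$. Averaging it with its reflection, we may take it even.

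{\it Step 3: proof of {\rm(ii)}.} If (ii) fails, then for some $c>0$
\begin{equation}\label{barrier2}
-\Delta h+H(\nabla h)-V\le-c\qquad\text{near }x.
\end{equation}
Let now $w=(h+\kappa-u)_+$ and $T=\min\{w/\sigma,1\}$. Use $\phi=m-mT$ in \eqref{VI} and test \eqref{barrier2} with $mT$. As in Step 1, using \eqref{FP} with $\psi=w$, we obtain
\[
\int_{\{w>0\}}m\,\cB(\nabla h,\nabla u)\le-c\int_{\{w>0\}}m .
\]
So $m=0$ a.e. on $\{w>0\}$, and $u+w$ satisfies \eqref{FP}.

Given $0\le\phi\le1$, add \eqref{VI} with the test function $m+(1-T)(\phi-m)$ to \eqref{barrier2} tested with $T\phi=T(\phi-m)$. The terms containing $\nabla T$ add up to $\phi\nabla w\cdot\nabla T\ge0$. Dropping them and letting $\sigma\to0$ gives \eqref{VI} for $u+w$. Thus $u+w\in\mathcal U$, contradicting the choice of $u$.
\end{proof}

From now on $u$ is this function. Properties (i) and (ii) extend by continuity to the closures of the semijets. In the next lemma, we make a linear change of variables so that $g(x_0)=I$; this only affects constants.

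\begin{lemma}\label{doubling}
There are $\vartheta_0>0$ and $C_0\ge1$, depending only on $d$ and $q$, with the following property. Consider a chart of size $\delta\le1/2$. Let $M>0$, and let $\omega\in C([0,1])\cap C^2((0,1])$ satisfy $\omega(0)=0$ and $\omega'>0>\omega''$. Suppose that
\[
\Phi(x,y)=u(x)-u(y)-\omega(|x-y|)-M|x-x_0|^2
\]
has a positive interior maximum at $(x,y)$. Set $\ell=|x-y|$ and $\vartheta=\delta(|x-x_0|+\ell)+M|x-x_0|/\omega'(\ell)$. If $\vartheta\le\vartheta_0$, then at $\ell$
\begin{equation}\label{IL}
|\omega''|\le C_0\Big(\vartheta^2\frac{\omega'}{\ell}+M+1+(\omega')^\g+\e(\omega')^\theta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat e=(x-y)/\ell$, $P=\hat e\otimes\hat e$ and $Z=\omega''P+(\omega'/\ell)(I-P)$. By the theorem of sums \cite[Theorem 3.2]{CIL}, for every $\kappa>0$ there are matrices $Y_1,Y_2$ such that
\[
(\omega'\hat e+2M(x-x_0),\,Y_1+2MI)\in\overline J^{2,+}u(x),\qquad(\omega'\hat e,Y_2)\in\overline J^{2,-}u(y),
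\]
and $Y_1a\cdot a-Y_2b\cdot b\le Z(a-b)\cdot(a-b)+\kappa(|a|^2+|b|^2)$ for all $a,b$. Proposition \ref{viscosity} gives
\[
\operatorname{tr}(G_1Y_1)-\operatorname{tr}(G_2Y_2)\ge-C\big(M+1+(\omega')^\g+\e(\omega')^\theta\big),
\]
where $G_1=I+\beta P+O(\vartheta)$ and $G_2=I+O(\vartheta)$. Here $1+\beta$ is bounded above and away from zero.

Take for $a$ and $b$ the corresponding columns of $G_1^{1/2}$ and $G_2^{1/2}(I-2P)$, and sum. The difference of these matrices is $N=(1+\sqrt{1+\beta})P+O(\vartheta)$. Hence
\[
\operatorname{tr}(G_1Y_1)-\operatorname{tr}(G_2Y_2)\le\omega''|N^T\hat e|^2+\frac{\omega'}\ell|(I-P)N|^2+C\kappa\le\frac{\omega''}2+C\vartheta^2\frac{\omega'}\ell+C\kappa .
\]
Let $\kappa\to0$.
\end{proof}

\begin{proposition}\label{epsreg}
For every $a\in(0,1)$ there is $\eta>0$ such that, in any chart with $\delta\le\eta$, $\e\le1$ and $[u]_{C^{0,a}(B_1)}\le\eta$, we have $|\nabla u|\le1$ a.e. in $B_{1/2}$.
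\end{proposition}

\begin{proof}
Fix $x_0\in B_{1/2}$ and take $M=1$, $\omega(\ell)=\ell-\frac14\ell^{1+a/2}$. Suppose that the maximum of $\Phi$ on $\overline B_{1/4}(x_0)^2$ is positive. At the maximum point,
\[
\ell/2+|x-x_0|^2\le C\eta\ell^a .
\]
So for small $\eta$ the point is interior, $\ell$ is as small as we wish, and $\vartheta\le C\ell^{a/2}$. Then \eqref{IL} gives $\ell^{a/2-1}\le C(\ell^{a-1}+1)$, which is false for small $\ell$. Hence $\Phi\le0$, and $u(x_0)-u(y)\le|x_0-y|$ near $x_0$.
\end{proof}

\section{The case $q\ge2$ via an approximation argument}\label{sub}

\begin{theorem}\label{thmsub}
If $q\ge2$, then \eqref{MFG} has a weak solution with $u\in W^{1,\infty}\cap W^{2,s}$ for some $s>1$, $m\in W^{1,t}$ for all $t<\infty$, and $\min m>0$.
\end{theorem}

\begin{proof}
Let $(u,m,\lambda)$ be given by Proposition \ref{viscosity} for a small $\e>0$. All constants below are independent of $\e$.

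{\it Step 1: bound for the oscillation.} Let $x_0$ be a maximum or minimum point of $u$. In a chart of fixed radius centred at $x_0$, apply (A3) with $R=1$ and $\kappa=1/4$ to $\pm(u-u(x_0))-|x|^2$. Only test functions with bounded gradient occur, so the hypothesis follows from Proposition \ref{viscosity}. We find that $|u-u(x_0)|\le1/2$ on a set of measure at least $c$. Together with \eqref{energy} and Poincar\'e's inequality, this gives $\osc_Xu\le C$.

{\it Step 2: H\"older bound.} Let $a=1-1/\theta$. Fix $\delta_0>0$ with $2\delta_0\le\vartheta_0$ and $4C_0\delta_0^2\le(1-a)/2$. Work in charts of a fixed radius and of size at most $\delta_0$, and let $N$ bound the oscillation of $u$ there. For $x_0\in B_{1/2}$ take
\[
M=64N,\qquad K=4C_0,\qquad\omega(\ell)=K^{-1}\log\big(1+(\ell/\sigma)^a\big),
\]
where $\sigma\in(0,1)$ will be small. Then
\[
|\omega''|=K(\omega')^2+(1-a)\omega'/\ell,\qquad\omega'\le\sigma^{-a}\ell^{a-1}.
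\]
At a positive maximum of $\Phi$ on $\overline B_{1/4}(x_0)^2$ we have $|x-x_0|\le1/8$ and $\omega(\ell)\le N$. Thus $\ell\le C\sigma$ and $\omega'\ge c/\sigma$. Fix $\sigma$ so small that the point is interior, $\vartheta\le2\delta_0$, and $M+1+(\omega')^\g\le3(\omega')^2$; this is possible because $\g\le2$. Then \eqref{IL} yields
\[
(1-a)/2\le C_0\e\,\ell(\omega')^{\theta-1}\le C_0\e\sigma^{-\theta},
\]
which is false for small $\e$. So $\Phi\le0$, and $[u]_{C^{0,a}(X)}\le C$.

{\it Step 3: the limit.} In charts of radius $r$ the H\"older seminorm is at most $Cr^{a-\alpha}$, and $\alpha\le0$. Fixing a small $r$ and then taking $\e$ small, Proposition \ref{epsreg} gives $\|\nabla u\|_\infty\le C$. By (A1), $m$ is bounded in every $W^{1,t}$ and $m\ge c>0$. Hence $\nu\ge0$, and so $\Delta u\le C$. Proposition \ref{viscosity}(i) gives $\cM^+(D^2u)\ge-C$ in charts. By Proposition \ref{hessian}, $u$, normalized to have zero mean, is bounded in $W^{2,s}(X)$.

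Along a sequence $\e\to0$, the constants $\lambda$ converge, $u$ converges strongly in every $W^{1,t}$, and $m$ converges uniformly and weakly in every $W^{1,t}$. This suffices to pass to the limit in \eqref{FP} and \eqref{VI}.
\end{proof}

\section{The case $1<q<2$}\label{super}

Here $\e=0$, $\alpha\in(0,1)$, and $(u,m)$ is given by Proposition \ref{viscosity}. By Proposition \ref{morrey}, the rescalings of $u$ are uniformly bounded in $C^{0,\alpha}(B_1)$ and $W^{1,\g}(B_1)$, up to additive constants.

Call a ball of radius $r$ {\it good} if the oscillation of $u$ on it is less than $\eta_0r^\alpha$. After rescaling a good ball, $[u]_{C^{0,\alpha/2}}\le C\sqrt{\eta_0}$. So Proposition \ref{epsreg} allows us to fix $\eta_0$ and $r_0$ such that
\begin{equation}\label{good}
B_r(x)\text{ good and }r\le r_0\quad\Longrightarrow\quad|\nabla u|\le r^{1-q}\ \text{ a.e. in }B_{r/2}(x).
\end{equation}

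\begin{proposition}\label{positive}
We have $\essinf m>0$.
\end{proposition}

\begin{proof}
{\it Step 1: Harnack's inequality where $m$ is small.} We claim that there are $r_1,\kappa,C>0$ such that
\begin{equation}\label{har}
r\le r_1,\quad\fint_{B_{r/4}(x)}m\le\kappa\quad\Longrightarrow\quad\sup_{B_{r/2}(x)}m\le C\inf_{B_{r/2}(x)}m .
\end{equation}
Consider charts of radii $r_k\to0$ in which $\fint_{B_{1/4}}m_k\to0$, and normalize $u_k(0)=0$. Along a subsequence, $u_k\to v$ uniformly and weakly in $W^{1,\g}(B_1)$.

For $\mathcal H^{d-q}$-a.e. $y$ we have $r^{q-d}\int_{B_r(y)}|\nabla v|^\g\to0$ as $r\to0$; see \cite[Section 2.4.3]{EG}. By Poincar\'e's inequality and the $C^{0,\alpha}$ bound, such a $y$ is the centre of a ball that is good for $v$. Let $O$ be the union of the concentric half balls of all good balls of $v$ in $B_1$. This set is open and $\mathcal H^{d-1}(B_1\setminus O)=0$, because $q>1$. Hence $O$ is connected and has full measure. A ball that is good for $v$ is good for $u_k$ when $k$ is large. By \eqref{good} and (A1), the $m_k$ satisfy a uniform Harnack inequality on compact subsets of $O$. Therefore $m_k\to0$ a.e. in $B_1$.

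Now apply Lemma \ref{basic} with $h=0$. Its right-hand side tends to zero by H\"older's inequality. Thus $-\Delta v+H(\nabla v)\le0$ in distributions. By mollification and convexity, this also holds in the viscosity sense. The opposite viscosity inequality is the limit of Proposition \ref{viscosity}(ii). By (A2), $|\nabla v|\le C_1$ in $B_{7/8}$, with $C_1$ independent of the sequence.

Fix $r_*<1/8$ with $2C_1r_*<\eta_0r_*^\alpha$. For large $k$, all balls of radius $r_*$ centred in $B_{3/4}$ are good for $u_k$. Since the sequence was arbitrary, these balls are good in every chart satisfying the hypothesis of \eqref{har}, provided $r_1$ and $\kappa$ are small. Then \eqref{good} and (A1) prove \eqref{har}.

{\it Step 2: conclusion.} If $m$ vanished a.e. on a ball of radius $r_1/4$, then \eqref{har} and the connectedness of $X$ would give $m\equiv0$. By compactness, $\fint_{B_{r_1/4}(x)}m\ge c>0$ for all $x$.

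Let $x$ be a Lebesgue point with $m(x)<\kappa$. If $\fint_{B_{r/4}(x)}m=\kappa$ for some $r\le r_1$, then $m(x)\ge\kappa/C$ by \eqref{har}. Otherwise \eqref{har} applies with $r=r_1$, and $m(x)\ge c/C$.
\end{proof}

In particular $\nu\ge0$. Following the idea of a regularity scale (see \cite{CN}), define
\[
r_x=\sup\{r\in(0,r_0]:|\nabla u|\le r^{1-q}\text{ a.e. in }B_r(x)\},\qquad\Sigma=\{x:r_x=0\},
\]
with $\sup\emptyset=0$. The function $x\mapsto r_x$ is $1$-Lipschitz.

If $0<R\le r_x$, then in the chart of radius $R$ we have $|\nabla u|\le1$, $\Delta u\le C$ and $\cM^+(D^2u)\ge-C$. By Proposition \ref{hessian}, $D^2u$ is locally bounded in $L^s$, where we may assume $s\le2$. By (A1), $m$ is locally bounded in every $W^{1,t}$. It is then locally bounded in $W^{2,s}$, because $A\in C^1$. In the original variables, with averaged norms on $B_{R/4}(x)$,
\begin{equation}\label{local}
\|D^2u\|_s\le CR^{-q},\qquad\|Dm\|_{s'}\le CR^{-1},\qquad\|D^2m\|_s\le CR^{-2}.
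\end{equation}

\begin{proposition}\label{scale}
We have $|\{x:r_x\le r\}|\le Cr^{q+2}$ for all $r>0$.
\end{proposition}

\begin{proof}
{\it Step 1: comparison with translates.} In a fixed coordinate patch, with a cutoff $\zeta$, write \eqref{FP}--\eqref{VI} with respect to Lebesgue measure. The coefficients are $\sqrt{\det g}\,g^{ij}$, the Hamiltonian $\mathcal H=\sqrt{\det g}\,H$, its gradient $\mathcal A$ with respect to $Du$, and $\mathcal V=\sqrt{\det g}\,V$. For small $z$, denote translation by a subscript and put
\[
v=u_z-u,\qquad\rho=m_z-m,\qquad S=1+|Du|+|Du_z|.
\]
Use $\phi=m+\zeta\rho$ for $(u,m)$, use $\phi=m_z-\zeta\rho$ for its translate, and take $\psi=\zeta v$ in both Fokker--Planck equations. Translation changes the coefficients other than $\mathcal V$ by a relative error $O(|z|)$. For the potential,
\[
\Big|\int(\mathcal V_z-\mathcal V)\zeta\rho\Big|\le C|z|\int|D(\zeta\rho)|.
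\]
Subtracting the resulting relations, the terms $\zeta\sqrt{\det g}\,g^{ij}D_ivD_j\rho$ cancel, and
\[
\int\zeta\Big\{\big(m_z\mathcal A(Du_z)-m\mathcal A(Du)\big)\cdot Dv-\rho\big(\mathcal H(Du_z)-\mathcal H(Du)\big)\Big\}\le C\int_{\operatorname{spt}\zeta}\mathcal E,
\]
where
\begin{align*}
\mathcal E={}&(|z|S+|v|)\big(|D\rho|+S^{\g-1}|\rho|+S^{\g-2}|Dv|\big)\\
&+\big(|z||Dm_z|+|z|S^{\g-1}+|\rho|\big)(|Dv|+|v|).
\end{align*}
The expression in braces is $m_z\cB(Du,Du_z)+m\cB(Du_z,Du)$, with $\cB$ computed from $\mathcal H$. Since $\g>2$, Proposition \ref{positive} shows that it is at least $c|Dv|^\g$.

{\it Step 2: the error term.} Let $R=R(x)=\max\{r_x,|z|\}$ and $\kappa=|z|/R$. On $B_{R/20}(x)$ the following bounds hold, up to constants and in averaged norms:
\[
\begin{array}{c|cccccc}
 &S&v&Dv&\rho&D\rho&Dm_z\\\hline
\text{bound}&R^{1-q}&\kappa R^{2-q}&\kappa R^{1-q}&\kappa&\kappa/R&1/R\\
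\text{norm if }r_x\ge20|z|&L^\infty&L^\infty&L^s&L^{s'}&L^s&L^{s'}\\
\text{norm if }r_x<20|z|&L^\g&L^\infty&L^\g&L^\infty&L^q&L^q
\end{array}
\]
The first case follows from \eqref{local}. In the second, $\kappa\ge1/20$ and we use Proposition \ref{morrey}. Since $(q-1)(\g-1)=1$, H\"older's inequality gives $\fint\mathcal E\le C|z|^2R^{-1-q}$ in both cases. The function $R$ is comparable to $R(x)$ on each such ball. A covering with bounded overlap therefore gives
\begin{equation}\label{diff}
\int\zeta|Du_z-Du|^\g\le C|z|^2\int_X\max\{r_x,|z|\}^{-1-q}\,dx .
\end{equation}

{\it Step 3: iteration.} There is $c>0$ such that, for small $r$,
\begin{equation}\label{excess}
r_x\le cr\quad\Longrightarrow\quad\fint_{B_r(x)}\Big|Du-\fint_{B_r(x)}Du\Big|^\g\ge cr^{-q}.
\end{equation}
Indeed, suppose that this average is small compared with $r^{-q}$. By Poincar\'e's inequality and the $C^{0,\alpha}$ bound, the rescaled $u$ is then uniformly close to an affine function of bounded slope. As $\alpha<1$, a concentric ball of a fixed smaller radius is good, and \eqref{good} applies.

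Suppose that $|\{r_x\le r\}|\le Cr^\tau$ for all $r$, with $\tau\ge0$ and $\tau\ne q+1$. The right-hand side of \eqref{diff} is then at most $C|z|^{\min\{2,\tau+1-q\}}$. Average over $|z|<2r$, use \eqref{excess} and Chebyshev's inequality, and sum over finitely many patches. This gives
\[
|\{r_x\le r\}|\le Cr^{\min\{q+2,\tau+1\}}.
\]
The assumption is trivial for $\tau=0$. Since $2<q+1<3$, we may apply the implication with $\tau=0,1,2,3$ in turn, and the result follows.
\end{proof}

\begin{theorem}\label{thmsuper}
If $1<q<2$, the weak solution above belongs to $W^{2,s}\times H^1$ and satisfies Theorem \ref{main}{\rm(ii)}. If $d\le3$, then $\Sigma=\emptyset$.
\end{theorem}

\begin{proof}
The $r$-neighbourhood of $\Sigma$ lies in $\{r_x\le r\}$, so its volume is at most $Cr^{q+2}$. For $d\le3<q+2$ this forces $\Sigma=\emptyset$. We have $|\nabla u|^{\g-1}\le1/r_x$ a.e., and $1/r_x\in L^t$ for $t<q+2$. The assertions on $\nabla m$ now follow from (A1).

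Testing $\nu$ with cutoffs and using \eqref{Mor} gives $\nu(B_r(x))\le Cr^{d-q}$. Since $\Sigma$ is covered by $Cr^{q+2-d}$ balls of radius $r$, we get $\nu(\Sigma)\le Cr^2$ for every small $r$, that is, $\nu(\Sigma)=0$. Outside $\Sigma$, \eqref{local} and a covering give
\[
\int_{X\setminus\Sigma}|\nu|^s\le C\int_Xr_x^{-qs}\,dx<\infty,
\]
because $qs\le2q<q+2$. Thus $\nu$ and $H(\nabla u)$ belong to $L^s(X)$. Hence $\Delta u\in L^s(X)$ and $u\in W^{2,s}(X)$.
\end{proof}

\section{Characterization and uniqueness of the solution}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: existence.} Take the weak solution of Theorem \ref{thmsub} or Theorem \ref{thmsuper}. Then $p:=\nu$ is a non-negative $L^s$ function. The first equation of \eqref{MFG} holds a.e., with $\nabla u\cdot n=0$ on $\partial\Om$. Taking $\phi=1$ in \eqref{VI} gives $\int p(1-m)\le0$, so $p(1-m)=0$ a.e. Assertions (i) and (ii) are contained in those two theorems.

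{\it Step 2: uniqueness.} Let $f(x,\cdot)$ be non-decreasing, and let $(\tilde u,\tilde m,\tilde\lambda)$ be any weak solution of \eqref{MFG}. Test each inequality \eqref{VI} with the other density, and both equations \eqref{FP} with $\tilde u-u$. As in \cite{LL}, this gives
\[
\int m\,\cB(\nabla\tilde u,\nabla u)+\tilde m\,\cB(\nabla u,\nabla\tilde u)+\big(f(x,\tilde m)-f(x,m)\big)(\tilde m-m)\le0 .
\]
Since $m>0$, we get $\nabla\tilde u=\nabla u$. The common drift $b=A(\nabla u)$ belongs to $L^3$, so $\tilde m\in H^1$ by (A1).

Put $h=\tilde m/m\in H^1\cap L^\infty$ and $j=\nabla m+mb\in L^2$. Then $\nabla\tilde m+\tilde mb=m\nabla h+hj$. Test the equation for $\tilde m$ with $h$, and the equation for $m$ with $h^2/2$. We obtain $\int m|\nabla h|^2=0$, so $\tilde m=m$.

The test functions $\phi=m\pm m(1-m)$ give $(\lambda-\tilde\lambda)\int m(1-m)=0$. Since $m>0$ and $m\not\equiv1$, we have $\lambda=\tilde\lambda$. Finally, if $\tilde p,\mu$ are the measures of Remark \ref{old}, then $\tilde p=p+\mu$ and $\tilde p(\overline\Om)\le\int pm=\int p$. Thus $\mu=0$.
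\end{proof}

\appendix
\section{Appendix}

We use the following classical facts.

\smallskip
(A1) Let $1<t<\infty$. If $m\in W^{1,t_0}(\Om)$ for some $t_0>1$, and $\int(\nabla m+G)\cdot\nabla\psi=0$ for all $\psi\in C^\infty(\overline\Om)$, then $\|\nabla m\|_t\le C\|G\|_t$ \cite{SS}. The interior $W^{1,t}$ and $W^{2,t}$ estimates hold for the Laplacian of a Lipschitz metric. If $b$ is bounded, non-negative solutions of $\Delta m+\diver(mb)=0$ are locally in every $W^{1,t}$ and satisfy Harnack's inequality. See \cite[Chapters 8, 9]{GT} and \cite[Chapter 1]{BKRS}.

\smallskip
(A2) A $\g$-harmonic function in $B_1$ satisfies $\sup_{B_{1/2}}|\nabla v|^\g\le C_*\fint_{B_1}|\nabla v|^\g$ \cite{DiB}. A continuous viscosity solution of $-\Delta v+|\nabla v|^\g/\g=0$ in $B_1$ satisfies $|\nabla v|\le C(d,\g)$ in $B_{7/8}$ \cite{CDLP,AT}.

\smallskip
(A3) {\it Alexandrov--Bakelman--Pucci measure estimate} (\cite[Chapter 3]{CC}, \cite{Sav}). Let $w\in C(\overline B_R)$ and $\kappa>0$ satisfy $\max w\ge\max_{\partial B_R}w+4\kappa R$. Assume that $\cM^+(D^2w)\ge-K$ in the viscosity sense, for test functions with gradient at most $2\kappa$. Let $\Gamma$ be the infimum of the affine functions of slope at most $\kappa$ lying above $w$. Then $|\{w=\Gamma\}|\ge c(\kappa/K)^d$, and $w\ge\max w-2\kappa R$ on this set.

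\smallskip
(A4) Continuous functions with $\cM^+(D^2v)\ge-1$ and $\cM^-(D^2v)\le1$ are locally bounded in a H\"older norm, in terms of their $L^1$ norm \cite[Chapter 4]{CC}.

\smallskip
(A5) {\it Lewy--Stampacchia inequality} \cite[Chapter 4]{Tro}. Let $G\in H^{-1}$ be a measure with bounded negative part, and let $w$ minimize $\frac12\int|\nabla w|^2-\langle G,w\rangle$ over $w\ge0$. Then $0\le-\Delta w-G\le G^-$.

\smallskip
The proof of the next result is a good-$\lambda$ argument in the spirit of Gehring's lemma \cite{Geh}.

\begin{proposition}\label{hessian}
Let $\|g-I\|_{W^{1,\infty}(B_1)}\le1/2$ and $\|u\|_{W^{1,\infty}(B_1)}\le1$. Suppose that $\Delta u\le1$ in distributions and $\cM^+(D^2u)\ge-1$ in the viscosity sense. Then $\|u\|_{W^{2,s}(B_{1/2})}\le C$, where $s>1$ and $C$ depend only on $d$ and the ellipticity constants.
\end{proposition}

\begin{proof}
Multiplying $u$ by a smooth non-negative cutoff and by a small constant preserves the hypotheses, because $u$ is Lipschitz. We may therefore work on a torus with a Lipschitz metric.

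Let $\pi=1-\Delta u$, a non-negative measure of bounded mass. Denote its density by $\pi_0$, with $\pi_0=+\infty$ on a null set carrying the singular part. Set
\[
\omega(\tau)=\pi(\{\pi_0>\tau\}),\qquad\Theta(x,r)=r^{-2}\inf_{P\text{ affine}}\fint_{B_r(x)}|u-P|,\qquad\Theta(x)=\sup_{r\le1}\Theta(x,r).
\]

{\it Step 1: a weak type estimate.} We show that for large $\tau$
\begin{equation}\label{weak}
|\{\Theta>\tau\}|\le C\tau^{-2}\int_0^\tau\omega .
\end{equation}
Let $w\ge0$ solve the obstacle problem in (A5) with $G=\pi-\tau$; it is coercive for $\tau>1$. Put $v=u-w$ and $\pi_\tau=1-\Delta v$. By (A5), $\min\{\pi_0,\tau\}\le\pi_\tau\le\tau$. So $w$ is continuous, and $\pi_\tau=\tau$ on $\{w>0\}$. Since $\pi_\tau$ and $\pi$ have the same mass, $\int(\pi_\tau-\min\{\pi_0,\tau\})\le\omega(\tau)$. Using the $H^2$ estimate, we obtain
\[
\tau^2|\{w>0\}|+\int|D^2v|^2\le C\int\pi_\tau^2\le C\int_0^\tau\omega .
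\]
We have $w\ge0$ and $\Delta w\le\tau$. If $w(x)=0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\fint_{B_r(x)}w\le C\tau r^2$. Applying Poincar\'e's inequality twice to $v$, we get $\Theta(x)\le C\tau+C\sup_r\fint_{B_r(x)}|D^2v|$ at such points. The maximal theorem in $L^2$ yields \eqref{weak}.

{\it Step 2: an alternative.} For every $\kappa\in(0,1)$ there is $\sigma\in(0,1)$ with the following property. If $\tau\ge1/\sigma$ and $\pi(B_r(x))\ge\tau|B_r|$, then
\begin{equation}\label{alt}
\Theta(x,4r)>\tau/\kappa\qquad\text{or}\qquad|\{\pi_0>\sigma\tau\}\cap B_{4r}(x)|\ge\sigma|B_{4r}|.
\end{equation}
Suppose that this fails along a sequence $\sigma_k\to0$. Then $\tau_k\to\infty$ and $r_k\to0$. Let $P_k$ realize $\Theta(x_k,4r_k)$; their slopes are bounded. The functions
\[
v_k=(u_k-P_k)(x_k+r_k\,\cdot)/(\tau_kr_k^2)
\]
are bounded in $L^1(B_4)$. They satisfy $\Delta v_k=-\pi_k+o(1)$, where $\pi_k$ is the rescaling of $\pi/\tau_k$ and the error is uniformly small. They also satisfy $\cM^+(D^2v_k)\ge-o(1)$ and, by the comparison principle, $\cM^-(D^2v_k)\le o(1)$.

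Along a subsequence, the metrics converge in $W^{1,\infty}$ to a constant one, and by (A4) $v_k\to v$ locally uniformly. Since $\pi_k(B_1)\ge c$, the limit $v$ is not subharmonic. So some smooth $h$ with $\Delta h<0$ touches $v$ strictly from above.

Apply (A3) to $v_k-h$ in a small ball around the contact point. It gives concave, uniformly Lipschitz functions $\Gamma_k$ such that $z_k=h+\Gamma_k-v_k\ge0$ vanishes on a set of measure at least $c$. Concavity gives $\Delta\Gamma_k\le o(1)$. The measure $\Delta z_k$ is non-negative on $\{z_k=0\}$, as one sees by testing with $\zeta(1-z_k/t)_+$, $\zeta\ge0$, and letting $t\to0$. On this set, therefore, $\pi_k\ge-\Delta h-o(1)\ge c$. This gives the second alternative in \eqref{alt} for large $k$, a contradiction.

{\it Step 3: conclusion.} For large $\tau$, $\pi$-a.e. point of $\{\pi_0>\tau\}$ is the centre of a ball $B$ with $\pi(B)\ge\tau|B|$ and $\pi(5B)\le\tau|5B|$. By Vitali's lemma, $\omega(\tau)\le C\tau\sum|B_i|$ for a disjoint family of such balls. By \eqref{alt}, on each $B_i$ either $\Theta\ge c\tau/\kappa$, or the maximal function of $\mathbf 1_{\{\pi_0>\sigma\tau\}}$ is at least $c\sigma$. Hence \eqref{weak} and the maximal theorem give
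\[
\omega(\tau)\le\frac{C\kappa^2}\tau\int_0^{\tau/\kappa}\omega+C_\kappa\,\tau\,|\{\pi_0>\sigma\tau\}|\qquad\text{for }\tau\ge\tau_\kappa .
\]
For $0<a\le1/2$ let
\[
J(T)=\int_0^Ta\tau^{a-1}\omega(\tau)\,d\tau=\int\min\{\pi_0,T\}^a\,d\pi<\infty .
\]
Multiply the previous inequality by $a\tau^{a-1}$ and integrate. By Fubini's theorem and the bound $J(T/\kappa)\le\kappa^{-a}J(T)$,
\[
J(T)\le C_\kappa+C\kappa J(T)+C_\kappa\,aJ(T).
\]
Choose $\kappa$ small, and then $a$ small. Then $J(T)\le C$ for all $T$. Thus $\pi$ has no singular part and $\pi_0\in L^{1+a}$. The result follows from (A1) with $s=1+a$.
\end{proof}

\end{document}
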